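# A short local proof of the Eaton–Livesey theorem on blocks with defect group $C_{2^n}\times C_2\times C_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eaton and Livesey showed that there are three Morita equivalence classes of blocks with defect group $C_{2^n}\times C_2\times C_2$, for $n>1$. We give a short proof from textbook block theory. It uses no classification of finite simple groups, no perfect isometries, no hyperfocal subalgebras and no gluing of endopermutation modules. The main step constructs central units from generalized decomposition numbers and uses them to split a group algebra off the source algebra as a tensor factor.

## 1. Introduction

Let $\mathcal O$ be a complete discrete valuation ring of characteristic $0$ whose residue field $k$ is algebraically closed of characteristic $2$. Let $G$ be a finite group, and write $B_0$ for principal blocks.

**Theorem 1** (Eaton–Livesey [EL]). *Let $B$ be a block of $\mathcal OG$ with defect group $D\cong C_{2^n}\times C_2\times C_2$, where $n>1$. Then $B$ is Morita equivalent to $\mathcal OD$, to $\mathcal O[C_{2^n}\times A_4]$, or to $B_0(\mathcal O[C_{2^n}\times A_5])$.*

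The proof gives the following at no extra cost.

**Theorem 2.** *Let $B$ be a block of $\mathcal OG$ with abelian defect group $D$ and inertial quotient $E$. Suppose that $V=[D,E]$ is a Klein four group, and put $P=C_D(E)$. Then $B$ is Morita equivalent to $\mathcal O[P\times A_4]$ or to $B_0(\mathcal O[P\times A_5])$.*

*Theorem 2 implies Theorem 1.* If $E=1$, then $B$ is nilpotent and is Morita equivalent to $\mathcal OD$; see (F3) below. Otherwise, since $|E|$ is odd, $D=C_D(E)\times[D,E]$. The group $[D,E]$ is nontrivial and has no nontrivial $E$-fixed element, so it has no characteristic subgroup of order $2$. Up to isomorphism, the only nontrivial direct factor of $D$ with this property is $C_2\times C_2$. Hence Theorem 2 applies with $P\cong C_{2^n}$. ∎

### Previous proofs

The proof in [EL] reduces to quasisimple groups and applies [EKKS], which depends on the classification of finite simple groups. It also uses the classifications of blocks with defect groups $C_2^2$ and $C_2^3$. Normal subgroups of index $2$ are handled using a perfect isometry of Watanabe and a determination of all perfect self-isometries of $\mathcal O[C_{2^n}\times A_4]$.

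In 2026, Hu, Zhang and Zhou [HZZ] gave a local approach, which determines the Morita classes in the setting of Theorem 2; see [HZZ, Theorem 1.2 and §6]. They start from Puig's theorem on the hyperfocal subalgebra [P4]. They construct a stable equivalence for that subalgebra by adapting the method of gluing endopermutation modules. They then prove an equivariance property of the resulting bimodule in order to return to the source algebra. Their results on hyperfocal subalgebras also cover nonabelian defect groups, which we do not treat.

### What is new

The contribution of this paper is the proof, which has three steps.

1. We show that a source algebra of $B$ has the form $\mathcal OP\otimes H$ (§§3–4). This takes one lifted idempotent, the equation $d_1^2+\dots+d_r^2=4$, and Nakayama's lemma. It replaces the index $2$ argument of [EL], and both the hyperfocal subalgebra theorem and the equivariance argument of [HZZ].
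2. A count of fixed points shows that a corner of $H$ is the sum of $\mathcal OA_4$ and a projective bimodule (§5). Ordinary restriction is then a stable equivalence, so nothing has to be glued.
3. There are only two possibilities for the images of the simple modules (§6).

There is no induction on $G$ or $D$. No classification of non-nilpotent blocks is assumed, not even for Klein four defect groups. The deepest input is Puig's theorem on nilpotent blocks, which both earlier proofs also use.

Several ideas have precedents. Lemma 3 adapts Linckelmann's construction of automorphisms [L3, §3], which lift the $*$-construction of Broué and Puig [BP1]. Our change is to take coefficients in $\mathcal OP$. The nonvanishing statement in Lemma 4 is due to Brauer [Br]. Splitting theorems and graded central units appear in [KK] and [EL], and the general tensor splitting problem was raised by Fan; see [W]. Passing to a corner at a local point of $V$ is also done in [HZZ]. Step 3 follows the method of Linckelmann [L1] for Klein four blocks, which Erdmann [Er] first classified over $k$.

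## 2. Standard facts

All $\mathcal O$-algebras are free of finite rank, $\otimes$ means $\otimes_{\mathcal O}$, and $\bar X=k\otimes X$. For a $2$-group $Q$ acting on $X$, we write $X^Q$ for the fixed points and $\mathrm{Br}_Q\colon X^Q\to X(Q)$ for the Brauer map. If $Q$ permutes a basis of $X$, then the fixed basis elements give a basis of $X(Q)$. Direct summands of permutation $\mathcal OQ$-modules are permutation modules. We use the Krull–Schmidt theorem and lifting of idempotents freely.

Characters take values in a finite extension $K$ of the fraction field of $\mathcal O$ that contains the $|G|$-th roots of unity. Its valuation ring is $\mathcal O'$. For $\chi\in\mathrm{Irr}(B)$, let $\omega_\chi$ be its central character and $\chi^\circ$ its restriction to elements of odd order. Let $l(B)$ be the number of simple $B$-modules.

Let $B$ have abelian defect group $D$ and maximal Brauer pair $(D,e_D)$. The inertial quotient $E=N_G(D,e_D)/C_G(D)$ has odd order.

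**(F1) Brauer pairs** ([AB]; [L4, Chapters 6 and 8]). For $Q\le D$ there is a unique block $e_Q$ of $kC_G(Q)$ with $\mathrm{Br}_D(e_Q)e_D\ne0$. It has maximal Brauer pair $(D,e_D)$ and inertial quotient $C_E(Q)$. Write $e_u=e_{\langle u\rangle}$. For $u,w\in D$, the pairs $(u,e_u)$ and $(w,e_w)$ are $G$-conjugate if and only if $u$ and $w$ are $E$-conjugate.

**(F2) Source algebras** ([P1], [P2]; [L4, §§6.4, 8.7]). Choose a primitive idempotent $i\in B^D$ with $\mathrm{Br}_D(i)e_D\ne0$. Put $A=iBi$, and identify $D$ with $Di\le A^\times$. Then:

- $A$ is Morita equivalent to $B$ via $iB$.
- For $Q\le D$ we have $0\ne\mathrm{Br}_Q(i)\in kC_G(Q)e_Q$.
- The $A$-bimodule $A$ is a direct summand of $A\otimes_{\mathcal OD}A$.
- $A$ has a basis $\mathcal B$ stable under left and right multiplication by $D$. If $ux=xw$ with $x\in\mathcal B$ and $u,w\in D$, then $u$ and $w$ are $E$-conjugate. In particular, $D$ acts freely on each side.

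**(F3) Nilpotent blocks** ([BP2], [P3]). If $E=1$, then $B$ is nilpotent and is Morita equivalent to $\mathcal OD$. Moreover, $\bar A\cong\mathrm{End}_k(M)\otimes_k kD$ for some $kD$-module $M$, with $D$ embedded diagonally.

**(F4) Generalized decomposition numbers** ([N, Chapter 5]; [T, §43]). Suppose that $1\ne u\in D$ and that $e_u$ is nilpotent. Let $\hat e_u$ be its lift to $\mathcal OC_G(u)$, and let $\varphi_u$ be its unique irreducible Brauer character. The generalized decomposition numbers $d_\chi(u)=d^u_{\chi\varphi_u}$ lie in $\mathbb Z[\zeta]$, where $\zeta$ is a root of unity of the same order as $u$. They satisfy
$$\chi(u\hat e_u)=\varphi_u(1)\,d_\chi(u),\qquad \chi(ui)=m_u\,d_\chi(u),\tag{1}$$
where $m_u$ is a positive integer independent of $\chi$. The orthogonality relations give
$$\sum_{\chi\in\mathrm{Irr}(B)}|d_\chi(u)|^2=|D|,\qquad \sum_{\chi\in\mathrm{Irr}(B)}d_\chi(u)\,\chi^\circ=0.\tag{2}$$

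**(F5) The Klein four group** ([Be, §4.3]). The indecomposable $k[C_2\times C_2]$-modules of odd dimension are the Heller translates $\Omega^m(k)$, for $m\in\mathbb Z$.

**(F6) Stable equivalences** ([L2, Theorem 2.1]). A *stable equivalence of Morita type* is given by two bimodules, projective on each side, whose tensor products in both orders are the regular bimodules up to projective summands. Suppose that $M$ induces such an equivalence between indecomposable nonsimple symmetric $k$-algebras. If $M$ sends each simple module to a simple module, up to projective summands, then the nonprojective part of $M$ induces a Morita equivalence.

The same conclusion holds for symmetric $\mathcal O$-algebras $\Gamma,\Gamma'$ when the hypotheses hold after reduction to $k$. Indeed, projective summands of $\bar M$ lift to summands of $M$. After they are removed, $M$ is a progenerator for $\Gamma$, and $\Gamma'^{\,\mathrm{op}}\to\mathrm{End}_\Gamma(M)$ is an isomorphism because it is one modulo $J(\mathcal O)$.

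**Standing notation.** From now on we assume the hypotheses of Theorem 2. Then $D=P\times V$, and $E$ has order $3$ and permutes the involutions of $V$ transitively. By (F1) and (F3), the block $e_Q$ is nilpotent whenever $Q\le D$ and $Q\not\le P$.

Fix an involution $v\in V$. Let $\pi\colon D\to P$ be the projection, which is constant on $E$-orbits. Put $R=\mathcal OP$. This is a commutative local ring. Let $\varepsilon\colon R\to\mathcal O$ be the augmentation and $I\subseteq J(R)$ its kernel.

## 3. Twisting the source algebra

**Lemma 3.** *There is an algebra homomorphism $\delta\colon A\to R\otimes A$ such that $(\varepsilon\otimes1)\delta=\mathrm{id}_A$ and $\delta(u)=\pi(u)\otimes u$ for all $u\in D$.*

*Proof.* Put $A_R=R\otimes A$, and regard the elements $\pi(u)\in R$ as scalars. Let $X$ be the quotient of the $A_R$-bimodule $A_R\otimes_RA_R$ by the relations
$$au\otimes a'=\pi(u)\,a\otimes ua'\qquad(a,a'\in A_R,\ u\in D).$$
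Then $X/IX=A\otimes_{\mathcal OD}A$. Let $D$ act on $X$ by $u*x=\pi(u)^{-1}uxu^{-1}$. Evaluation at $1\otimes1$ identifies the bimodule endomorphisms of $X$ with $X^D$, and those of $X/IX$ with $(X/IX)^D$.

The module $X$ has an $R$-basis of elements $x\otimes y$, where $x$ runs over representatives of the right $D$-orbits on $\mathcal B$, and $y\in\mathcal B$. Write $ux=x'w$, with $x'$ a representative and $w\in D$. Then
$$u*(x\otimes y)=\pi(u)^{-1}\pi(w)\;x'\otimes wyu^{-1}.$$
If $x'=x$, then $\pi(u)=\pi(w)$ by (F2). So $D$ permutes the lines spanned by the basis vectors, and the stabilizer of a line acts trivially on it. After rescaling, the basis is therefore permuted by $D$. Taking orbit sums shows that $X^D\to(X/IX)^D$ is surjective.

Hence bimodule endomorphisms of $X/IX$ lift to $X$, and so do idempotent ones. By (F2), $X$ has a bimodule summand $M$ with $M/IM\cong A$. Lift $1\in A$ to an element $m\in M^D$. The map $A_R\to M$, $a\mapsto ma$, is a map of free $R$-modules that is bijective modulo $I$. So it is bijective.

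Define $\delta(a)$ by $am=m\delta(a)$. Then $\delta$ is an algebra homomorphism and reduces to the identity modulo $I$. Since $um=\pi(u)mu$, we have $\delta(u)=\pi(u)\otimes u$. ∎

For $\lambda\in\mathrm{Irr}(P)$, the map $(\lambda\otimes1)\delta$ extends to an algebra endomorphism $\alpha_\lambda$ of $\mathcal O'\otimes A$. It is the identity modulo $J(\mathcal O')$. It is therefore an automorphism, and twisting a lattice by it does not change the reduction of that lattice.

Identify $\mathrm{Irr}(B)$ with the set of irreducible characters of $K\otimes A$. Then $\chi\mapsto\chi^\lambda=\chi\circ\alpha_\lambda$ is a permutation of $\mathrm{Irr}(B)$. By the preceding remark and the second formula in (1),
$$(\chi^\lambda)^\circ=\chi^\circ,\qquad d_{\chi^\lambda}(zv)=\lambda(z)\,d_\chi(zv)\quad(z\in P).\tag{3}$$

## 4. Central units and the tensor decomposition

For $u\in D\setminus P$, put
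$$c_u=\mathrm{Tr}_{C_G(u)}^G(u\hat e_u)\,1_B\in Z(B),\qquad n_u=|G:C_G(u)|\,\varphi_u(1).$$
By (1),
$$\omega_\chi(c_u)=n_u\,d_\chi(u)/\chi(1).\tag{4}$$

**Lemma 4.** *The element $c_u$ is a unit of $Z(B)$. In particular, $d_\chi(u)\neq0$ for every $\chi\in\mathrm{Irr}(B)$.*

*Proof.* The trace is the sum of the elements $w\hat f$, where $(w,f)$ runs over the $G$-conjugates of $(u,e_u)$. The map $\mathrm{Br}_D$ kills the sum over any nontrivial $D$-orbit of such pairs. A $D$-fixed pair contributes $w\,\mathrm{Br}_D(f)e_D$ to $\mathrm{Br}_D(c_u)e_D$.

Suppose that this contribution is nonzero. The defect groups of $f$ have order $|D|$, so $D$ is one of them. Hence $D$ contains the central $2$-element $w$ of $C_G(w)$, and $f=e_w$. By (F1),
$$\mathrm{Br}_D(c_u)e_D=(u+u'+u'')e_D,$$
where $\{u,u',u''\}$ is the $E$-orbit of $u$. The element $u+u'+u''$ has augmentation $1$, so it is a unit of $kD$. Thus $c_u$ is not nilpotent modulo $J(\mathcal O)$. Since $Z(B)$ is local, $c_u$ is a unit. ∎

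**Lemma 5.** *We have $l(B)\le3$. If $z\in P$ and $zv$ has order $q$, then $d_\chi(zv)^q=1$ for every $\chi\in\mathrm{Irr}(B)$.*

*Proof.* Attach to each $\chi$ the pair $(\chi^\circ,f_\chi)$, where $f_\chi$ is the function $z\mapsto d_\chi(zv)$ on $P$. By Lemma 4, $f_\chi$ vanishes nowhere. So the $|P|$ pairs $(\chi^\circ,\lambda f_\chi)$, for $\lambda\in\mathrm{Irr}(P)$, are distinct. By (3), they are attached to equally many characters.

Hence there are characters $\chi_1,\dots,\chi_r$ such that the list of all attached pairs, with multiplicities, is
$$(\chi_s^\circ,\lambda f_{\chi_s})\qquad(1\le s\le r,\ \lambda\in\mathrm{Irr}(P)).$$
Dividing (2) by $|P|$ gives
$$\sum_{s=1}^r|d_{\chi_s}(zv)|^2=4\quad(z\in P),\qquad \sum_{s=1}^r d_{\chi_s}(v)\,\chi_s^\circ=0.\tag{5}$$

The numbers $d_{\chi_s}(v)$ are nonzero integers. The first equation with $z=1$ forces $r=1$ or $r=4$, and the second excludes $r=1$. The four functions $\chi_s^\circ$ span a space of dimension $l(B)$ and are linearly dependent. Hence $l(B)\le3$.

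Now let $\zeta$ be a primitive $q$-th root of unity. Then $1,\zeta,\dots,\zeta^{q/2-1}$ is a $\mathbb Z$-basis of $\mathbb Z[\zeta]$, and $\zeta^{q/2}=-1$. If $d=\sum a_h\zeta^h$ in this basis, then the coefficient of $1$ in $|d|^2$ is $\sum a_h^2$. For the four nonzero numbers $d_{\chi_s}(zv)$, these coefficients are positive integers with sum $4$, by (5). So each of the four numbers has the form $\pm\zeta^h$ and is a $q$-th root of unity. Every $d_\chi(zv)$ is one of them times some $\lambda(z)$, and $\lambda(z)^q=1$. ∎

**Proposition 6.** *There are an $\mathcal O$-algebra $H$, a homomorphism $V\to H^\times$, and an algebra isomorphism $A\cong R\otimes H$ that sends each $w\in V$ to $1\otimes w$.*

*Proof.* For $1\ne z\in P$, put
$$s_z=\frac{n_v}{n_{zv}}\,c_{zv}\,c_v^{-1}\,i.$$
By (4), $\omega_\chi(s_z)=d_\chi(zv)/d_\chi(v)$. By Lemma 5, this is a root of unity whose order divides that of $z$. Since $\omega_\chi(c_{zv}c_v^{-1})$ is a unit of $\mathcal O'$, the rational number $n_v/n_{zv}$ is a unit of $\mathcal O$. Thus $s_z$ is a central unit of $A$ whose order divides that of $z$.

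By (3),
$$\omega_\chi(\alpha_\lambda(s_z))=\omega_{\chi^\lambda}(s_z)=\lambda(z)\,\omega_\chi(s_z)$$
for all $\chi$, so $\alpha_\lambda(s_z)=\lambda(z)s_z$. As this holds for every $\lambda$, we get $\delta(s_z)=z\otimes s_z$.

Write $P$ as a direct product of nontrivial cyclic groups, and send each chosen generator $z$ to $s_z$. This defines a homomorphism $\sigma\colon P\to Z(A)^\times$ with
$$\delta(\sigma(z))=z\otimes\sigma(z)\qquad\text{for all }z\in P.\tag{6}$$

Let $e=|P|^{-1}\sum_{z\in P}\sigma(z)$, a central idempotent of $K\otimes A$. Put $H=Ae$, and map $V$ to $H^\times$ by $w\mapsto we$. Consider the algebra homomorphism
$$\Phi\colon A\to R\otimes H,\qquad a\mapsto\delta(a)(1\otimes e).$$
By (6), $\Phi(\sigma(z))=z\otimes e$, so the image of $\Phi$ is an $R$-submodule. Modulo $I$, the map $\Phi$ is the surjection $a\mapsto ae$. By Nakayama's lemma, $\Phi$ is surjective.

The algebra $K\otimes A$ is the direct sum of the eigenspaces for multiplication by $\sigma(P)$, one for each character of $P$. By (6), the automorphisms $\alpha_\lambda$ permute these eigenspaces transitively. The eigenspace of the trivial character is $K\otimes H$. So $A$ and $R\otimes H$ have the same rank, and $\Phi$ is an isomorphism. Finally, $\Phi(w)=1\otimes we$ for $w\in V$, because $\pi(w)=1$. ∎

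## 5. A corner of $H$

Identify $A$ with $R\otimes H$. Since $kP\otimes_kH(V)=A(V)\ne0$, there is a primitive idempotent $j\in H^V$ with $\mathrm{Br}_V(j)\ne0$. Put $\Lambda=jHj$, so that
$$j\,\mathcal OG\,j=jAj=R\otimes\Lambda.\tag{7}$$
Identify $V$ with $Vj\le\Lambda^\times$. We record four consequences of (7).

- The algebra $R\otimes\Lambda^V$ is local, so $j$ is primitive in $(\mathcal OG)^V$.
- As an $\mathcal OV$-bimodule, $\Lambda$ is a summand of $\mathcal OG$. So it has a $V\times V$-stable basis on which $V$ acts freely on each side.
- The algebra $\bar\Lambda$ is indecomposable, because its centre lies in the local algebra $\bar\Lambda^V=k\otimes\Lambda^V$.
- The algebra $\Lambda$ is symmetric. Indeed, $j\mathcal OGj$ is symmetric, so $\Lambda^{\oplus|P|}\cong(\Lambda^*)^{\oplus|P|}$ as $\Lambda$-bimodules, and Krull–Schmidt applies.

**Lemma 7.** *We have $\dim_k\Lambda(\langle v\rangle)=4$.*

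*Proof.* Put $Q=\langle v\rangle$. For $S=D$ and for $S=V$, the map $\mathrm{Br}_Q\colon(\mathcal OG)^S\to(kC_G(Q))^S$ is surjective. It therefore sends primitive idempotents to primitive idempotents or to zero. Hence $\mathrm{Br}_Q(i)$ is a source idempotent of the nilpotent block $e_Q$, and $\mathrm{Br}_Q(j)$ is primitive in $A(Q)^V$. By (F3), there is a $kD$-module $M$ with
$$A(Q)\cong\mathrm{End}_k(M)\otimes_kkD,\qquad A(Q)^V\cong\mathrm{End}_{kV}(M)\otimes_kkD.$$
Since $kD$ is local, $\mathrm{Br}_Q(j)$ is conjugate in $A(Q)^V$ to $f\otimes1$, where $f$ projects onto an indecomposable $kV$-summand of $M$.

The element $v$ is central in $A(Q)$, so it acts on $M$ as a scalar, and hence trivially. Thus $fM$ is an indecomposable module for $V/Q\cong C_2$, and is either trivial or free. If it were free, then $f$ would be a relative trace from $Q$ to $V$. So would $\mathrm{Br}_Q(j)$, contradicting $\mathrm{Br}_V(j)\ne0$.

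Therefore $\dim fM=1$ and $(jAj)(Q)\cong kD$. By (7), $\dim\Lambda(Q)=|D|/|P|=4$. ∎

Let $L=V\rtimes E\cong A_4$.

**Lemma 8.** *The map $V\to\Lambda^\times$ extends to a homomorphism $L\to\Lambda^\times$. The induced map $\mathcal OL\to\Lambda$ is injective, and $\Lambda=\mathcal OL\oplus Y$ for a projective $\mathcal OL$-bimodule $Y$.*

*Proof.* **The extension.** Let $g\in N_G(D,e_D)$ generate $E$. It normalizes $V$ and fixes $e_V$. So $\mathrm{Br}_V(j)$ and $\mathrm{Br}_V(gjg^{-1})$ are primitive idempotents of $kC_G(V)e_V$. This block has only one simple module, so they are conjugate. Lifting, we obtain a unit $c$ of $(\mathcal OG)^V$ with $gjg^{-1}=cjc^{-1}$.

Now $c^{-1}gj$ is a unit of $R\otimes\Lambda$ that acts on $V$ as $g$ does. Its image $t\in\Lambda^\times$ under $\varepsilon\otimes1$ acts in the same way, so $t^3\in\Lambda^V$. The commutative algebra $\mathcal O[t^3]\subseteq\Lambda^V$ is local. By Hensel's lemma it contains a cube root $y$ of $t^3$. Replacing $t$ by $ty^{-1}$ gives $t^3=1$, and hence a homomorphism $L\to\Lambda^\times$. We also write $t$ for the corresponding element of $L$.

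**The splitting.** Take a $V\times V$-stable basis of $\Lambda$. The basis elements that commute with $V$ give a basis of $\Lambda(V)$. They fall into orbits $Vx$, each spanning a bimodule summand isomorphic to $\mathcal OV$.

Since $V$ is central in $\Lambda(V)\ne0$, the ideal $J(kV)\Lambda(V)$ is nilpotent and does not contain $1$. So the component of $1$ in one of these summands generates that summand. This gives an $\mathcal OV$-bimodule map $\rho\colon\Lambda\to\mathcal OV$ with $\rho(1)=1$.

Consider the $\mathcal OV$-bimodule map
$$\Lambda\to\mathcal OL=\bigoplus_{a=0}^2\mathcal OVt^a,\qquad x\mapsto\sum_{a=0}^2\rho(xt^{-a})\,t^a.$$
Its composite with $\mathcal OL\to\Lambda$ is an endomorphism of $\mathcal OL$ whose three diagonal components are identities. The bimodules $\mathcal OVt^a$ are indecomposable and pairwise nonisomorphic, so this endomorphism is invertible. Thus $\mathcal OL\to\Lambda$ is split injective over $V\times V$. As $|L\times L:V\times V|$ is odd, it is split injective over $L\times L$. Let $Y$ be a complement.

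**The complement is projective.** We compare the characters of $\Lambda$ and $\mathcal OL$ at a nonidentity element $(w,w')$ of $V\times V$. If $w=1$ or $w'=1$, both vanish. Otherwise $(w,w')$ is conjugate in $L\times L$ to $(v,v)$. There the two values are $\dim\Lambda(\langle v\rangle)=4$ and $|C_L(v)|=4$.

So $Y$ is a permutation $\mathcal O[V\times V]$-module whose character vanishes away from the identity. It is therefore free over $V\times V$, and hence projective over $L\times L$. ∎

**Corollary 9.** *Restriction and induction give a stable equivalence of Morita type between $\Lambda$ and $\Gamma=\mathcal OL$.*

*Proof.* By Lemma 8, $\Lambda$ is projective over $\Gamma$ on each side, and $\Lambda\otimes_\Lambda\Lambda=\Gamma\oplus Y$. It remains to show that the multiplication map $\mu\colon\Lambda\otimes_\Gamma\Lambda\to\Lambda$ splits as a map of $\Lambda$-bimodules and that its kernel $N$ is projective.

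As a map of $\Gamma$-$\Lambda$-bimodules, $\mu$ splits, and $N\cong Y\otimes_\Gamma\Lambda$ is projective. Hence $\mu$ and its dual $\mu^*$ are isomorphisms in the stable category of $\mathcal O[L\times L]$-lattices.

Since $\Gamma$ and $\Lambda$ are symmetric, there are $\Lambda$-bimodule isomorphisms
$$\Lambda^*\cong\Lambda,\qquad(\Lambda\otimes_\Gamma\Lambda)^*\cong\Lambda^*\otimes_\Gamma\Lambda^*\cong\Lambda\otimes_\Gamma\Lambda.$$
With these identifications, $\mu\mu^*$ is multiplication by an element of the local ring $Z(\Lambda)$. If this element were not a unit, then some power of it would be divisible by $|L\times L|$ and so would be stably zero. That is impossible, because $\mu\mu^*$ is a stable automorphism of the nonprojective lattice $\Gamma\oplus Y$.

So $\mu$ splits as a map of $\Lambda$-bimodules. Applying $-\otimes_\Lambda N$ shows that $N$ is a summand of $\Lambda\otimes_\Gamma N$, which is a projective $\Lambda$-bimodule. ∎

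## 6. The two possibilities

**Proposition 10.** *Let $\Lambda$ be any symmetric $\mathcal O$-algebra with $\bar\Lambda$ indecomposable. Suppose that there is a stable equivalence of Morita type between $\Lambda$ and $\mathcal OA_4$. Then $\Lambda$ is Morita equivalent to $\mathcal OA_4$ or to $B_0(\mathcal OA_5)$.*

*Proof.* The simple $kA_4$-modules $T_0=k,T_1,T_2$ are one-dimensional. The projective cover of $T_a$ has Loewy layers $T_a$, $T_b\oplus T_c$, $T_a$, where $\{a,b,c\}=\{0,1,2\}$. So every nonprojective indecomposable $kA_4$-module has Loewy length at most $2$. Recall also that, over a symmetric $k$-algebra, a nonzero map in either direction between a simple module and a nonprojective indecomposable module is stably nonzero.

The algebra $\bar\Lambda$ is indecomposable and nonsimple, so its simple modules are nonprojective. Let $\mathcal X$ be the set of nonprojective indecomposable $kA_4$-modules that correspond to them. It has three properties.

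**(a)** There are no nonzero stable maps between distinct members of $\mathcal X$.

**(b)** Each $T_a$ embeds in a member of $\mathcal X$. This holds because every nonprojective indecomposable $\bar\Lambda$-module has a stably nonzero map to a simple module.

**(c)** Some member of $\mathcal X$ has odd dimension. Indeed, the equivalence is given by an exact functor, and projective $kA_4$-modules have even dimension. If all members had even dimension, then so would the image of every $\bar\Lambda$-module. But some image is $k$ up to projective summands.

Let $X\in\mathcal X$ have odd dimension. It is a summand of $\mathrm{Ind}_V^{A_4}W$ for some indecomposable $kV$-module $W$, and its restriction to $V$ is a sum of conjugates of $W$. So $W$ has odd dimension. By (F5), $W\cong\Omega^m(k)$ for some $m$, and hence $X\cong\Omega^m(T_a)$ for some $a$.

Heller translates and tensoring with linear characters are stable self-equivalences of Morita type of $\mathcal OA_4$. Composing with these, we may assume that $T_0\in\mathcal X$.

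By (a), no other member of $\mathcal X$ has $T_0$ in its head or socle. Having Loewy length at most $2$, the other members have no composition factor $T_0$ at all. They are therefore modules for the corresponding quotient of $kA_4$, which is the Nakayama algebra with quiver $1\rightleftarrows2$ and radical square zero. Its indecomposable modules are $T_1,T_2,U_1,U_2$, where $U_a$ has length $2$, socle $T_a$ and head $T_{3-a}$.

Each of $T_1,T_2$ is the head or the socle of each of $U_1,U_2$. So (a) and (b) leave only
$$\mathcal X=\{T_0,T_1,T_2\}\qquad\text{or}\qquad\mathcal X=\{T_0,U_1,U_2\}.$$
If two algebras give the same set $\mathcal X$, then the composite stable equivalence between them preserves simple modules. By (F6), they are Morita equivalent. Thus at most two Morita equivalence classes satisfy the hypotheses.

The algebra $\mathcal OA_4$ satisfies the hypotheses. So does $B_0(\mathcal OA_5)$, via restriction to $A_4$, because the Sylow $2$-subgroups of $A_5$ intersect trivially and have normalizer $A_4$. These two algebras are not Morita equivalent, since their Cartan matrices have diagonals $(2,2,2)$ and $(4,2,2)$. They therefore represent both classes. ∎

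**Proof of Theorem 2.** By Corollary 9 and Proposition 10, $\Lambda=jHj$ is Morita equivalent to $\mathcal OA_4$ or to $B_0(\mathcal OA_5)$. Since $R$ is local, $jAj=R\otimes\Lambda$ has three simple modules. By Lemma 5, $A$ has at most three. Hence $j$ annihilates no simple $A$-module, and $A$ is Morita equivalent to $jAj$.

It follows that $B$ is Morita equivalent to $\mathcal OP\otimes\Lambda$, and therefore to
$$\mathcal OP\otimes\mathcal OA_4=\mathcal O[P\times A_4]\qquad\text{or}\qquad\mathcal OP\otimes B_0(\mathcal OA_5)=B_0(\mathcal O[P\times A_5]).$$
This proves Theorem 2, and with it Theorem 1. ∎
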